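\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ann}{Assumption}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}
\title{A short proof of the meander limit for intermediately supercritical branching processes in random environment with linear fractional offspring distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an intermediately supercritical branching process in random environment with linear fractional offspring distributions, conditioned to consist of one individual in a distant generation. B\"oinghoff showed that the rescaled associated random walk then converges to a stable meander. We give a short proof of this theorem under the original assumptions. One stopping time estimate and the monotone density theorem replace the $h$-transform, Tanaka's decomposition and the theory of critical branching processes.
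\end{abstract}

{\em AMS Subject Classification.} 60J80, 60K37, 60F17, 60G50

{\em Key words and phrases.} random environment, supercritical branching process, stable meander, monotone density theorem

\section{Introduction}
A branching process in random environment (BPRE) describes a population whose offspring distribution is drawn afresh in each generation. The model goes back to \cite{sw,ak}. A supercritical BPRE may be alive but very small at a late time, either because the environment has been poor or because the individuals have been unlucky. The balance between these causes leads to three regimes, called strongly, intermediately and weakly supercritical (see \cite{bb,hu}). For linear fractional offspring distributions, B\"oinghoff \cite{bo} studied the first two. His main result concerns the intermediate regime: given a single individual in generation $n$, the rescaled associated random walk converges to the meander of a stable process.

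The proof in \cite{bo} builds on the theory of critical BPRE developed in \cite{agkv}. It passes to the $h$-transform $\bP^+$ that keeps the walk nonnegative forever. It then needs a bound for late minima, two lemmas that transfer limits from $\bP^+$ to a finite horizon, and survival under $\bP^+$, which is derived from Tanaka's path decomposition (see \cite[Lemmas 2.2, 2.5--2.7, 4.1 and Proposition 3.1]{agkv}). The later treatments of related problems known to us use the same $h$-transform, for instance \cite{kv,hlv,xu}.

The proof given here needs none of these results. From fluctuation theory it takes only the regular variation of the probability that a random walk stays nonnegative, and the invariance principle for the walk conditioned to do so. Two observations make this possible. First, the quantities of interest are monotone in $n$. It therefore suffices to estimate their sums over $n$, for which the Markov property gives the right bound at once. Second, the moment assumption of \cite{bo} rules out negative jumps of the stable limit, so that the trivial linear bound for the renewal function is good enough.

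Several ingredients have predecessors. Splitting the path at a minimum and discarding the initial piece is the method of \cite[Lemma 2.3]{agkv}. Tauberian arguments are the standard route to first passage asymptotics, see \cite[Section 8.9]{bgt}. Conditioned walks are known to grow polynomially \cite{ri}, and this growth is played off against the offspring parameters in \cite[Lemma 2.7]{agkv}. Stopping the walk at a curved boundary is in the spirit of \cite{wd,dsw}.

We now fix the notation. Let $Q$ be a random probability distribution on $\mathbb{N}_0$ of the form
\[
Q(0)=1-e^{-\xi},\qquad Q(k)=e^{-\xi}(1-p)\,p^{k-1}\quad (k\ge1),
\]
where $\xi\in[0,\infty)$ and $p\in(0,1)$ are random and may be dependent. The logarithm of its mean is
\begin{equation}\label{X}
X=-\xi-\log(1-p)\ \ge\ -\xi .
\end{equation}
The environment $\Pi=(Q_1,Q_2,\dots)$ consists of i.i.d.\ copies of $Q$, with parameters $\xi_k$ and $X_k$. Given $\Pi$, the process starts from $Z_0=1$, and $Z_n$ is a sum of $Z_{n-1}$ independent variables with law $Q_n$. The underlying probability measure is $\PP$. The associated random walk and its minimum are
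\[
S_0=0,\qquad S_n=X_1+\dots+X_n,\qquad L_n=\min_{0\le k\le n}S_k .
\]

Section 2 states the theorems. Section 3 reduces them to statements about a weighted random walk, Section 4 provides the random walk estimates, and Section 5 completes the proofs.

\section{Results}
The process is intermediately supercritical if
\begin{equation}\label{inter}
\EE\big[Xe^{-X}\big]=0 .
\end{equation}
In this case $\gamma=\EE[e^{-X}]$ is finite. Let $\bP$ be the measure under which $Q_1,Q_2,\dots$ are i.i.d.\ with
\[
\bE[g(Q)]=\gamma^{-1}\,\EE\big[e^{-X}g(Q)\big]
\]
for bounded measurable $g$. Then $\bE[X]=0$. Condition (\ref{inter}) and the following two assumptions, which are those of \cite{bo}, are in force throughout.

\begin{ann}\label{a1}
Under $\bP$, the law of $X$ lies in the domain of attraction of a nondegenerate strictly stable law $s$ of index $\alpha\in(0,2]$.
\end{ann}

\begin{ann}\label{a2}
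For some $\varepsilon>0$, the variable $\xi=|\log(1-Q(0))|$ satisfies $\bE[\xi^{\alpha+\varepsilon}]<\infty$.
\end{ann}

Lemma \ref{index} below shows that $\alpha>1$. Hence no centering is needed, and there are constants $a_n>0$, regularly varying with index $1/\alpha$, such that under $\bP$ the law of $S_n/a_n$ converges to $s$. Put
\[
S^n=\big(S_{\lfloor nt\rfloor}/a_n\big)_{0\le t\le1},\qquad \pi_n=\bP(L_n\ge0).
\]
Let $L^+$ be the meander of the L\'evy process with law $s$ at time $1$, that is, this process conditioned to stay positive on $(0,1]$.

Both theorems below are due to B\"oinghoff \cite[Section 2.2]{bo}. The second is his main result, and the first is obtained on the way to it.

\begin{theo}\label{t1}
There is a constant $\theta\in(0,\infty)$ such that $\PP(Z_n=1)\sim\theta\,\gamma^n\pi_n$ as $n\to\infty$.
\end{theo}

\begin{theo}\label{t2}
As $n\to\infty$, the law of $S^n$ under $\PP(\,\cdot\mid Z_n=1)$ converges weakly in the Skorokhod space $D[0,1]$ to the law of $L^+$.
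\end{theo}

The idea is as follows. Conditioning on $Z_n=1$ amounts to weighting $\bP$ by the square of the survival probability given the environment. Freeze this weight at the time when $S$ attains its minimum over $[m,n]$. After that time we see exactly a walk conditioned to stay nonnegative, which produces the meander. For large $m$ the freezing has little effect, because the relevant paths stay above a polynomial barrier, and there the survival probability settles quickly.

\section{Linear fractional offspring distributions}
Write $U_n=\PP(Z_n>0\mid\Pi)$. This is a function of $Q_1,\dots,Q_n$, and it is nonincreasing in $n$. Since $U_n\le U_k\le\EE[Z_k\mid\Pi]=e^{S_k}$ for $k\le n$, we have
\begin{equation}\label{first}
U_n\le e^{L_n}\le 1 .
\end{equation}
The next lemma records the well-known explicit formulas (compare \cite[Section 3]{bo}).

\begin{lemma}\label{lf}
For every bounded measurable $\phi:D[0,1]\to\mathbb{R}$,
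\begin{equation}\label{weight}
\EE\big[\phi(S^n);Z_n=1\big]=\gamma^n\,\bE\big[U_n^2\,\phi(S^n)\big].
\end{equation}
Moreover,
\begin{equation}\label{series}
\frac1{U_n}=1+\sum_{k=1}^n\big(e^{\xi_k}-1\big)e^{-S_{k-1}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $h(z)=z/(1-z)$ for $0\le z<1$. The generating function $f$ of $Q$ satisfies $1-f(z)=e^{-\xi}(1-z)/(1-pz)$, which can be rewritten as
\[
h(f(z))=e^{\xi}-1+e^{-X}h(z).
\]
Given $\Pi$, the generating function of $Z_n$ is the composition $F=f_1\circ\dots\circ f_n$ of those of $Q_1,\dots,Q_n$. Iterating the last identity gives
\[
\frac1{1-F(z)}=1+h(F(z))=1+\sum_{k=1}^n\big(e^{\xi_k}-1\big)e^{-S_{k-1}}+e^{-S_n}h(z).
\]
At $z=0$ this is (\ref{series}). Differentiating at $z=0$ gives $\PP(Z_n=1\mid\Pi)=e^{-S_n}U_n^2$, and (\ref{weight}) follows from the definition of $\bP$.
\end{proof}

\section{Properties of the random walk}
From now on we work under $\bP$. Put $\mathcal{F}_n=\sigma(Q_1,\dots,Q_n)$ and
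\[
B_n=\pi_0+\pi_1+\dots+\pi_n .
\]
Apart from textbook properties of stable laws and renewal functions, we use three classical results.

\begin{enumerate}
\item[(A)] If $\bP(S_n>0)\to\rho\in(0,1)$, then $\pi_n$ is regularly varying with index $\rho-1$ \cite[Theorem 8.9.12]{bgt}.
\item[(B)] If the law of $S_n/a_n$ converges to a strictly stable law that charges both half-lines, then the law of $S^n$ given $L_n\ge0$ converges weakly in $D[0,1]$ to that of $L^+$ \cite{do,du}.
\item[(C)] Let $\pi_n$ be regularly varying with index $\rho-1\in(-1,0)$. Then $B_n\sim n\pi_n/\rho$. If $x_n\ge0$ is nonincreasing and $B_n^{-1}\sum_{j\le n}x_j\to c<\infty$, then $x_n/\pi_n\to c$. These are Karamata's theorem and the monotone density theorem \cite[Proposition 1.5.8 and Theorem 1.7.2]{bgt}.
\end{enumerate}
The first lemma shows that all three apply.

\begin{lemma}\label{index}
We have $\alpha>1$ and $\bP(S_n>0)\to1-1/\alpha$. Thus $\pi_n$ is regularly varying with index $-1/\alpha$.
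\end{lemma}

\begin{proof}
Suppose that $\alpha<2$. Then $\bP(|X|>x)$ is regularly varying with index $-\alpha$, whereas $\bP(X<-x)=O(x^{-\alpha-\varepsilon})$ by (\ref{X}) and Assumption \ref{a2}. So the L\'evy measure of $s$ vanishes on the negative half-line \cite[XVII.5]{fe}. This excludes $\alpha=1$, because a strictly $1$-stable law has a symmetric L\'evy measure. The case $\alpha<1$ is excluded by $\bE|X|<\infty$. Finally, a strictly stable law of index $\alpha\in(1,2]$ without negative jumps gives mass $1-1/\alpha$ to $(0,\infty)$ \cite[Chapter VIII]{be}. Now use (A).
\end{proof}

For $m\le n$, let $\tau_{m,n}$ be the first time in $\{m,\dots,n\}$ at which $S$ attains its minimum over this set. Put $L_{k,n}=\min_{k\le j\le n}(S_j-S_k)$. The next lemma handles weights frozen at time $\tau_{m,n}$.

\begin{lemma}\label{split}
Let $1\ge V_0\ge V_1\ge\dots\ge0$ be adapted to $(\mathcal{F}_n)$. Fix $m\ge0$ and put
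\[
c_k=\bE[V_k;\tau_{m,k}=k],\qquad c=\sum_{k\ge m}c_k\in[0,\infty].
\]
\begin{enumerate}
\item[(i)] The ratio $B_n^{-1}\sum_{j=m}^n\bE[V_{\tau_{m,j}}]$ is at most $c$ and converges to $c$.
\item[(ii)] If $c<\infty$, then for every bounded continuous $\phi:D[0,1]\to\mathbb{R}$,
\[
\pi_n^{-1}\,\bE\big[V_{\tau_{m,n}}\phi(S^n)\big]\to c\,\bE[\phi(L^+)] .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The event $\{\tau_{m,n}=k\}$ is the intersection of $\{\tau_{m,k}=k\}\in\mathcal{F}_k$ with $\{L_{k,n}\ge0\}$, which is independent of $\mathcal{F}_k$ and has probability $\pi_{n-k}$. Hence
\[
\bE[V_{\tau_{m,n}}]=\sum_{k=m}^nc_k\pi_{n-k},\qquad
\sum_{j=m}^n\bE[V_{\tau_{m,j}}]=\sum_{k=m}^nc_kB_{n-k}.
\]
Since $B_{n-k}\le B_n$ and $B_{n-k}/B_n\to1$, this proves (i).

As $\tau_{m,n}$ is nondecreasing in $n$, the sequence $\bE[V_{\tau_{m,n}}]$ is nonincreasing. So (i) and (C) give (ii) for $\phi=1$.

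For general $\phi$ we may assume $0\le\phi\le1$. Fix $k\ge m$. Given $\mathcal{F}_k$ and $L_{k,n}\ge0$, the process
\[
T^n_t=(S_{k+\lfloor(n-k)t\rfloor}-S_k)/a_n,\qquad 0\le t\le1,
\]
converges in law to $L^+$, by (B) and $a_{n-k}\sim a_n$. The Skorokhod distance between $S^n$ and $T^n$ is at most $k/n+\max_{j\le k}|S_j|/a_n$, as one sees from the piecewise linear time change sending $(k+1)/n$ to $1/(n-k)$. Thus $S^n$ has the same conditional limit. By bounded convergence and $\pi_{n-k}\sim\pi_n$,
\[
\pi_n^{-1}\,\bE\big[V_k\,\phi(S^n);\tau_{m,n}=k\big]\to c_k\,\bE[\phi(L^+)].
\]
Summing over $k$ and using Fatou's lemma, we find
\[
\liminf_{n\to\infty}\pi_n^{-1}\,\bE\big[V_{\tau_{m,n}}\phi(S^n)\big]\ge c\,\bE[\phi(L^+)].
\]
The same bound holds for $1-\phi$. Together with the case $\phi=1$, this gives (ii).
\end{proof}

Apply (i) with $m=0$ and $V_n=\mathbf{1}\{L_n\ge-x\}$, where $x\ge0$. Then $V_{\tau_{0,n}}=V_n$, and $c$ is the expected number $u(x)$ of strict descending ladder heights in $[-x,0]$, counting $S_0$. Like every renewal function, $u$ grows at most linearly. So there is a constant $K$ with
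\begin{equation}\label{lin}
\sum_{j=0}^n\bP(L_j\ge-x)\le K(1+x)B_n\qquad(x\ge0,\ n\ge0).
\end{equation}
Integrating against $e^{-x}\,dx$ yields
\begin{equation}\label{exp}
\sum_{j=0}^n\bE\big[e^{L_j}\big]\le 2KB_n .
\end{equation}

We come to the key estimate. On average, the paths that matter stay above a polynomial barrier and also well above the parameters $\xi_k$.

\begin{lemma}\label{barrier}
There is a $\beta>0$ such that the stopping times
\[
\nu_M=\inf\big\{k\ge1:\ S_k+M<k^\beta\ \text{ or }\ S_{k-1}+M<2\xi_k\big\},\qquad M\ge0,
\]
satisfy
\[
\delta_M:=\sup_{n\ge0}\frac1{B_n}\sum_{j=0}^n\bE\big[e^{L_j};\nu_M\le j\big]\to0\qquad\text{as }M\to\infty .
\]
\end{lemma}

\begin{proof}
Choose $\beta\in(0,1/\alpha)$ and $r\in(1,\alpha)$ with
\begin{equation}\label{choice}
\Big(\frac1\beta-1\Big)\frac r{r-1}\le\alpha+\varepsilon .
\end{equation}
This is possible because the left-hand side equals $\alpha$ at $\beta=1/\alpha$, $r=\alpha$.

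Let $\mathcal{E}$ be a standard exponential variable independent of $\Pi$, and let
\[
\sigma=\inf\{k\ge 1:S_k<-\mathcal{E}\},\qquad\text{so that}\qquad\bP(\sigma>j\mid\Pi)=e^{L_j}.
\]
By (\ref{exp}), $\bP(\sigma>n)\le2KB_n/(n+1)$, and this bound is regularly varying with index $-1/\alpha$. Hence
\begin{equation}\label{tail}
\bP(\sigma>n)=O(n^{-\beta}),\qquad\bE[\sigma^\beta]<\infty .
\end{equation}
Write $\nu=\nu_M$. The Markov property at time $\nu$ and (\ref{lin}) with $x=\mathcal{E}+S_\nu$ give
\begin{equation}\label{markov}
\sum_{j=0}^n\bE\big[e^{L_j};\nu\le j\big]=\sum_{j=0}^n\bP(\nu\le j<\sigma)\le KB_n\,\bE\big[1+\mathcal{E}+S_\nu;\ \nu<\sigma\big].
\end{equation}
As $M\to\infty$ we have $\nu\to\infty$ a.s., while $\sigma<\infty$ a.s. By dominated convergence, it suffices to bound $S_\nu$ on $\{\nu<\sigma\}$ by an integrable variable that does not depend on $M$.

Put $Y_k=2\xi_k+X_k$, which is nonnegative by (\ref{X}). On $\{\nu=k\}$ we have $S_{k-1}+M\ge(k-1)^\beta$. So either $S_k<k^\beta$, or else
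\[
(k-1)^\beta\le S_{k-1}+M<2\xi_k\qquad\text{and hence}\qquad S_k=S_{k-1}+X_k<Y_k .
\]
Therefore, on $\{\nu<\sigma\}$,
\[
S_\nu\le D:=\sigma^\beta+\sum_{k=1}^\sigma Y_k\,\mathbf{1}\{(k-1)^\beta<2\xi_k\}.
\]
The event $\{\sigma\ge k\}$ is independent of $Q_k$. With $Y=2\xi+X$, it follows from (\ref{tail}) that for some constant $C$,
\[
\bE[D]=\bE[\sigma^\beta]+\bE\Big[Y\sum_{0\le k<(2\xi)^{1/\beta}}\bP(\sigma>k)\Big]
\le\bE[\sigma^\beta]+C\,\bE\big[Y(1+\xi^{1/\beta-1})\big].
\]
Since $r<\alpha$, Assumptions \ref{a1} and \ref{a2} give $\bE[Y^r]<\infty$. By H\"older's inequality, (\ref{choice}) and Assumption \ref{a2}, the right-hand side is finite.
\end{proof}

\section{Proof of the theorems}
For $m\ge0$ put
\[
\theta_m=\sum_{k\ge m}\bE\big[U_k^2;\tau_{m,k}=k\big],
\]
which is the constant $c$ of Lemma \ref{split} for $V_n=U_n^2$. For $m\le j$ and $\tau=\tau_{m,j}$ we have $L_\tau=L_j$. So (\ref{first}) gives
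\begin{equation}\label{sandwich}
U_j^2\le U_\tau^2\le e^{L_j}.
\end{equation}
In particular $\theta_m\le2K$, by Lemma \ref{split}(i) and (\ref{exp}).

\subsection{Proof of Theorem \ref{t1}}
Put $t_m=\sum_{k\ge m}e^{-k^\beta/2}$, so that $t_0<\infty$ and $t_m\to0$. On $\{\nu_M>j\}$ we have, for $1\le k\le j$,
\[
\xi_k-S_{k-1}\le\tfrac12(M-S_{k-1})\le M-\tfrac12(k-1)^\beta .
\]
By (\ref{series}),
\begin{equation}\label{good}
\frac1{U_j}-\frac1{U_m}\le e^Mt_m\qquad\text{on }\{\nu_M>j\},\quad 0\le m\le j .
\end{equation}
With $\tau=\tau_{m,j}$, it follows that on the same event
\[
U_\tau^2-U_j^2=(U_\tau+U_j)\,U_\tau U_j\Big(\frac1{U_j}-\frac1{U_\tau}\Big)\le2e^{L_j}e^Mt_m .
\]
On $\{\nu_M\le j\}$ the difference is at most $e^{L_j}$, by (\ref{sandwich}). Lemma \ref{barrier} and (\ref{exp}) now give
\[
0\le\frac1{B_n}\sum_{j=m}^n\bE\big[U_{\tau_{m,j}}^2-U_j^2\big]\le\varepsilon_m:=\inf_{M\ge0}\big(\delta_M+4Ke^Mt_m\big),
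\]
and $\varepsilon_m\to0$ as $m\to\infty$.

By Lemma \ref{split}(i) and $B_n\to\infty$, all limit points of $B_n^{-1}\sum_{j\le n}\bE[U_j^2]$ lie in $[\theta_m-\varepsilon_m,\theta_m]$, for every $m$. So this sequence has a finite limit $\theta$, and $\theta_m\to\theta$. Since $\bE[U_n^2]$ is nonincreasing, (C) yields
\begin{equation}\label{mass}
\pi_n^{-1}\,\bE[U_n^2]\to\theta .
\end{equation}

To see that $\theta>0$, fix $M$ with $\delta_M<1$. By (\ref{good}) with $m=0$, we have $U_j\ge(1+e^Mt_0)^{-1}$ on $\{\nu_M>j\}$. As $\mathbf{1}\{L_j\ge0\}\le e^{L_j}$,
\[
(1+e^Mt_0)^2\sum_{j=0}^n\bE[U_j^2]\ge\sum_{j=0}^n\bP(L_j\ge0,\ \nu_M>j)\ge(1-\delta_M)B_n .
\]
Thus $\theta>0$, and the theorem follows from (\ref{mass}) and (\ref{weight}) with $\phi=1$. \qed

\subsection{Proof of Theorem \ref{t2}}
Let $\phi:D[0,1]\to[0,1]$ be continuous. By (\ref{sandwich}),
\[
0\le\bE\big[U_{\tau_{m,n}}^2\phi(S^n)\big]-\bE\big[U_n^2\phi(S^n)\big]\le\bE\big[U_{\tau_{m,n}}^2\big]-\bE\big[U_n^2\big].
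\]
Divide by $\pi_n$ and apply Lemma \ref{split}(ii) and (\ref{mass}). This gives
\[
\limsup_{n\to\infty}\Big|\pi_n^{-1}\,\bE\big[U_n^2\phi(S^n)\big]-\theta_m\,\bE[\phi(L^+)]\Big|\le\theta_m-\theta .
\]
Letting $m\to\infty$, we see that $\pi_n^{-1}\bE[U_n^2\phi(S^n)]\to\theta\,\bE[\phi(L^+)]$. By (\ref{weight}) and (\ref{mass}),
\[
\EE\big[\phi(S^n)\mid Z_n=1\big]=\frac{\bE[U_n^2\phi(S^n)]}{\bE[U_n^2]}\to\bE[\phi(L^+)],
\]
which is the claim. \qed

\medskip
\noindent\textbf{Remark.} In \cite{bo} the walk is scaled by $l(n)n^{-1/\alpha}$, where the same letter $l$ denotes the slowly varying part of $\pi_n$. Taken literally, this means scaling by $\pi_n$, in view of Lemma \ref{index}. Theorem \ref{t2} covers this reading too, because $a_n\pi_n$ has a limit in $(0,\infty)$.

Indeed, $\xi_k\le D$ for all $k\le\sigma$ in the proof of Lemma \ref{barrier}. By (\ref{X}), the descending ladder heights therefore have finite mean. If $N_n$ counts the strict descending ladder epochs up to time $n$, then $-L_n/N_n$ converges a.s.\ to a positive constant. The gaps between these epochs have tail $\pi_n$, so $\pi_nN_n$ has a nondegenerate limit law \cite[XI.5]{fe}, and hence so has $\pi_nL_n$. By the unconditioned invariance principle, $L_n/a_n$ has a nondegenerate limit law as well. The convergence of types theorem gives the assertion.

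\begin{thebibliography}{99}
\bibitem{agkv} V.\,I. Afanasyev, J. Geiger, G. Kersting and V.\,A. Vatutin. Criticality for branching processes in random environment. \emph{Ann. Probab.} 33 (2005), 645--673.

\bibitem{ak} K.\,B. Athreya and S. Karlin. On branching processes with random environments I: Extinction probabilities. \emph{Ann. Math. Statist.} 42 (1971), 1499--1520.

\bibitem{bb} V. Bansaye and C. B\"oinghoff. Small positive values for supercritical branching processes in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 770--805.

\bibitem{be} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{bgt} N.\,H. Bingham, C.\,M. Goldie and J.\,L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{bo} C. B\"oinghoff. Limit theorems for strongly and intermediately supercritical branching processes in random environment with linear fractional offspring distributions. arXiv:1311.1327 (2013).

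\bibitem{dsw} D. Denisov, A. Sakhanenko and V. Wachtel. First-passage times over moving boundaries for asymptotically stable walks. \emph{Theory Probab. Appl.} 63 (2019), 613--633.

\bibitem{do} R.\,A. Doney. Conditional limit theorems for asymptotically stable random walks. \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985), 351--360.

\bibitem{du} R. Durrett. Conditioned limit theorems for some null recurrent Markov processes. \emph{Ann. Probab.} 6 (1978), 798--828.

\bibitem{fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd edition. Wiley, 1971.

\bibitem{hlv} W. Hong, M. Liu and V. Vatutin. Limit theorems for supercritical MBPRE with linear fractional offspring distributions. arXiv:1710.08724 (2017).

\bibitem{hu} M. Hutzenthaler. Supercritical branching diffusions in random environment. \emph{Electron. Commun. Probab.} 16 (2011), 781--791.

\bibitem{kv} G. Kersting and V. Vatutin. \emph{Discrete Time Branching Processes in Random Environment}. ISTE and Wiley, 2017.

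\bibitem{ri} G.\,A. Ritter. Growth of random walks conditioned to stay positive. \emph{Ann. Probab.} 9 (1981), 699--704.

\bibitem{sw} W.\,L. Smith and W.\,E. Wilkinson. On branching processes in random environments. \emph{Ann. Math. Statist.} 40 (1969), 814--827.

\bibitem{wd} V. Wachtel and D. Denisov. An exact asymptotics for the moment of crossing a curved boundary by an asymptotically stable random walk. \emph{Theory Probab. Appl.} 60 (2016), 481--500.

\bibitem{xu} W. Xu. Asymptotics for exponential functionals of random walks. arXiv:2201.02975 (2022).
\end{thebibliography}

\end{document}
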